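\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.2em,label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}\newcommand{\bG}{\mathbf G}\newcommand{\fg}{\mathfrak g}
\newcommand{\cS}{\mathcal S}\newcommand{\cE}{\mathcal E}\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}\newcommand{\cM}{\mathcal M}\newcommand{\DD}{\mathcal D}
\newcommand{\sslash}{/\!\!/}\newcommand{\jb}[1]{\langle#1\rangle}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
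\DeclareMathOperator{\Or}{O}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Mp}{Mp}\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\supp}{supp}

\title{Division of invariant distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove the H\"ormander--\L ojasiewicz division theorem in the class of
invariant tempered distributions, for every volume preserving real
reductive linear group whose weights and roots satisfy an explicit strict
inequality. Equivalently, every nonzero invariant differential operator
with constant coefficients is surjective on this class. Up to trivial
summands, the inequality excludes only finitely many representations of a
given simple Lie group, and division can fail in the case of equality. We
also prove the theorem for $\Or(p,q)$ acting on any number of vectors. More
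generally, whenever the general orbit is closed, the distributions that are
invariantly divisible by all nonzero invariant polynomials are exactly the
finite sums of invariant derivatives of invariant functions, and one
polynomial suffices to test this.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}\label{sec:intro}
Let $V\ne0$ be a finite dimensional real vector space and
$\bG\subseteq\GL(V_\C)$ a reductive algebraic group defined over $\R$. Let
$G$ be a subgroup of finite index in $\bG(\R)$ which is Zariski dense in
$\bG$ and preserves Lebesgue measure. Write
\[
 \cE=\cS'(V)^G
\]
for the space of invariant tempered distributions. We say that $(G,V)$ has
the \emph{division property} if $P\cE=\cE$ for every nonzero $P\in\C[V]^G$.
After Fourier transformation, this says that $P(\partial)u=T$ has a
solution $u\in\cE$ for every $T\in\cE$ and every nonzero invariant operator
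$P(\partial)$ with constant coefficients.

Fix a maximal torus of $\bG$. Let $\Phi$ be its set of roots, and let $\chi$
run over its weights in $V_\C$, with multiplicity. Consider the condition
\begin{equation}\tag{W}\label{eq:W}
 \sum_\chi|\chi(\lambda)|>\sum_{\alpha\in\Phi}|\alpha(\lambda)|
 \qquad\text{for every nontrivial cocharacter }\lambda\text{ of the torus}.
\end{equation}

\begin{theorem}\label{thm:main}
The pair $(G,V)$ has the division property in each of these cases:
\begin{enumerate}
\item condition \eqref{eq:W} holds;
\item $G=\Or(p,q)$ and $V=(\R^{p+q})^k$, with $p,q,k$ arbitrary.
\end{enumerate}
\end{theorem}

Case (i) includes every semisimple group acting on two or more copies of
its Lie algebra, and $\SO_0(p,q)$ acting on at least $p+q-1$ vectors. Case
(ii) includes the full Lorentz group with any number of space-time
variables. The inequality in \eqref{eq:W} has to be strict:
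Proposition~\ref{prop:example} shows that division fails for $\SL_2(\R)$ on
$\R^2\oplus\R^2$, where the two sides are equal.

Theorem~\ref{thm:main} rests on a description of the divisible
distributions that needs no inequality. Recall that $V$ is \emph{stable} if
the general $\bG$-orbit in $V_\C$ is closed. Equivalently, the general
fibre of $V_\C\to V_\C\sslash\bG$ is a single orbit \cite{PV}. A
representation with a nondegenerate invariant quadratic form is always
stable \cite{Luna}. Let $\DD$ be the algebra of differential operators on
$V$ with complex polynomial coefficients, and let $\cC\subseteq\cE$ be the
space of continuous invariant functions of polynomial growth. Put
\[
 \cR=\{a_1F_1+\dots+a_kF_k:\ k\geq1,\ a_i\in\DD^G,\ F_i\in\cC\}.
\]

\begin{theorem}\label{thm:stable}
If $V$ is stable, there is a nonzero $\Delta\in\C[V]^G$ such that
\[
 \Delta\cE=\bigcap_{0\ne P\in\C[V]^G}P\cE=\cR.
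\]
In particular, $PS=\Delta T$ has a solution $S\in\cE$ for all $T\in\cE$ and
all nonzero invariant $P$. The division property holds if and only if
$\cE=\cR$.
\end{theorem}

The two theorems also give a structure theorem and an extension theorem.

\begin{corollary}\label{cor:main}
Let $(G,V)$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item Every invariant tempered distribution belongs to $\cR$.
\item Let $0\ne P\in\C[V]^G$. If $T\in\cS'(V)$ is invariant on the open set
$\{P\ne0\}$, then some element of $\cE$ agrees with $T$ on that set.
\end{enumerate}
For a connected real Lie group with simple Lie algebra, the division
property and these two conclusions hold for all but finitely many
representations, counted up to isomorphism and trivial summands.
\end{corollary}

We do not decide each of the finitely many remaining representations. For
the stable ones, Theorem~\ref{thm:stable} reduces the question to a single
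polynomial.

For the trivial group, division is the theorem of H\"ormander \cite{Hor58}
and \L ojasiewicz \cite{Loj}. The compact case follows by averaging. For
general $G$, the meromorphic continuation of complex powers \cite{Atiyah}
provides invariant fundamental solutions; see Ra\"\i s \cite{Rais}. This
does not settle other right hand sides, because two distributions invariant
under a noncompact group usually cannot be convolved. Cerezo \cite{Cerezo}
considered the problem of invariant solutions for linear groups. He noted
that they need not exist, and he treated, in hyperfunctions, a class of
``big'' groups which covers the wave equation and the Lorentz group. The
closest earlier result is that of Bouaziz and Kamoun \cite{BK}, who proved
invariant solvability on real reductive Lie algebras. We know of no earlier
division theorem for general representations of a noncompact simple group.

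Gourevitch, Sahi and Sayag \cite{GSS} extend holonomic equivariant
distributions across a hypersurface, in a much wider setting than ours.
Their extension is invariant only in a generalized sense.
Corollary~\ref{cor:main}(ii) needs no holonomicity and gives exact
invariance.

\subsection{The proof}
Theorem~\ref{thm:stable} amounts to the two inclusions
\begin{equation}\label{eq:two}
 \Delta\cE\subseteq\cR,\qquad\cR\subseteq P\cE.
\end{equation}
For the first, Section~\ref{sec:elliptic} constructs an operator
$L\in\DD^G$ which behaves elliptically on $\cE$, although its symbol
vanishes on the whole nullcone of $T^*V$. Polynomials in $L$ then reduce
every invariant distribution to one whose invariant derivatives, in any
prescribed finite number, have a fixed order.
Section~\ref{sec:denominator} shows that a fixed polynomial $\Delta$ turns
such a distribution into a function.

The construction uses the following principle: when functions are graded by
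the harmonic oscillator, infinitesimal invariance has a moment map as its
leading term. Li, Xiao and Yu \cite[Section~3]{LXY} and Ge \cite{Ge} apply
this to polynomial multiples of a Gaussian to prove that invariant
distributions have extra symmetries. We need to solve equations, so we
turn the principle into an estimate for H\"ormander's $L^2$ method
\cite{Hor65}. Weighted spaces and Koszul complexes are combined in a
similar way in the study of Anosov actions \cite{BGHW}.

The second inclusion is proved in Section~\ref{sec:functions}. It comes
from a division estimate for fibre integrals of a polynomial map. We use
complex powers as in \cite{Atiyah}, together with the toroidalization
theorem of Abramovich, Denef and Karu \cite{ADK}.

It remains to prove $\cE=\cR$ in the two cases of Theorem~\ref{thm:main}.
In Section~\ref{sec:weights}, condition \eqref{eq:W} makes a Gaussian
integral over $\bG\times V_\C$ converge. A direct image argument in the
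manner of Kashiwara \cite{Kashiwara}, using Saito's decomposition theorem,
converts this into a differential identity that removes $\Delta$.
Section~\ref{sec:orthogonal} treats $\Or(p,q)$ with the oscillator
representation.

\subsection{Conventions}
By Mostow's theorem we may identify $V$ with $\R^n$ so that $G$ is stable
under transposition. Then $\bG$ is stable under Hermitian adjoints, and
Fourier transformation preserves $\cE$. The group acts on
$T^*V=\R^{2n}$, with points $z=(x,\xi)$, by $(gx,g^{-t}\xi)$. We write
$\jb z=(1+|z|^2)^{1/2}$.

Let $A_1,\dots,A_r$ be a basis of $\fg=\operatorname{Lie}G$. The
corresponding linear vector fields are $X_i$ on $V$ and $\widetilde X_i$ on
$T^*V$. The $X_i$ are skew symmetric on $L^2(V)$, and they annihilate
$\cE$. Let $\DD_j$ be the span of the $x^\gamma\partial^{\gamma'}$ with
$|\gamma|+|\gamma'|\leq j$. For integers $N\geq0$ put
\[
 Q^{-N}=\DD_N\,L^2(V),\qquad\cE_N=\cE\cap Q^{-N}.
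\]
The $Q^{-N}$ are the Sobolev spaces of the harmonic oscillator
\cite[\S25]{Shubin}. Their union is $\cS'(V)$, and
$\DD_jQ^{-N}\subseteq Q^{-N-j}$. The algebra $\DD^G$ is Noetherian, because
its associated graded algebra is $\C[T^*V]^G$.

\section{An elliptic operator on invariant distributions}\label{sec:elliptic}
This section constructs an invariant operator that is invertible between
the spaces $\cE_N$ for all $N$ above a threshold. Stability is not needed
here.

\subsection{Minimal vectors}
\begin{lemma}\label{lem:KN}
Let $w$ belong to $V$ or to $T^*V$. Suppose that $\jb{Aw,w}=0$ for all
$A\in\fg$, and that all homogeneous invariants of positive degree vanish at
$w$. Then $w=0$.
\end{lemma}
\begin{proof}
Since $w$ is real, $\bar w^tAw=0$ for all $A\in\fg_\C$. By the Kempf--Ness
theorem \cite{KN}, the orbit $\bG w$ is closed. Invariant polynomials
separate closed orbits, so it is the orbit of $0$.
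\end{proof}

Choose real homogeneous generators of $\R[T^*V]^G$ of positive degree.
Raise them to even powers so that they have a common degree $\nu$, and let
$\ell$ be the sum of these powers. Then $\ell\geq0$, and its zero set is
the nullcone. Let $L\in\DD_\nu^G$ be the Weyl quantization of $\ell$. Put
\[
 \beta_0=\frac{1+\ell(z)}{\jb z^\nu},\qquad
 \beta_i=\widetilde X_i\log\jb z=\frac{\jb{A_iz,z}}{\jb z^2}
 \quad(1\leq i\leq r).
\]
These functions extend continuously to the sphere at infinity. By
Lemma~\ref{lem:KN} they have no common zero there, and $\beta_0>0$ at every
finite point. Hence
\begin{equation}\label{eq:positive}
 \inf_z\sum_{a=0}^r\beta_a(z)^2>0.
\end{equation}

\subsection{The estimate}
We say that a symbol $a$ has order $k$ if
$|\partial^\gamma a|\leq C_\gamma\jb z^{k-|\gamma|}$. Let $\Op_h(a)$ be the
Weyl quantization of $a(\sqrt h\,z)$. The fields $\widetilde X_i$ preserve
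the order, and covariance of Weyl quantization gives the exact formula
\begin{equation}\label{eq:covariance}
 [X_i,\Op_h(a)]=\Op_h(\widetilde X_ia).
\end{equation}
We use the following standard facts of the semiclassical calculus
\cite[Chapters 4 and 8]{Zworski}. For small $h$, the operator
$W_N=\Op_h(\jb z^{-N})$ is an automorphism of $\cS$ and of $\cS'$, and it
maps $Q^{-N}$ onto $L^2$. Its inverse is pseudodifferential with leading
symbol $\jb z^N$. Consider a product of operators $\Op_h(a)$ and $W_N^{-1}$
of total order zero. It is bounded on $L^2$, and it differs by $O(h)$ in
norm from the quantization of the product of the leading symbols. Finally,
if $a$ is real of order zero, then $\Op_h(a)$ is self adjoint and
$\inf a-o(1)\leq\Op_h(a)\leq\sup a+o(1)$ as $h\to0$.

\begin{theorem}\label{thm:elliptic}
There is an integer $N_0\geq1$ with the following property. For every
$N\geq N_0$ and all sufficiently large real $\tau$, depending on $N$, the map
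\[
 L+\tau:\cE_N\longrightarrow\cE_{N+\nu}
\]
is bijective.
\end{theorem}
\begin{proof}
We solve the system $(L+\tau)S=T$, $X_iS=0$ by proving that a complex of
Hilbert spaces is exact. Take $\tau=h^{-\nu/2}$, so that $\Op_h(1+\ell)$ is
a positive multiple of $L+\tau$. Throughout, $h$ is small in terms of $N$,
and the positive constants $c,C$ are independent of both $N$ and $h$.
Indices $a,b$ run from $0$ to $r$, and indices $i,j,k$ from $1$ to $r$.

\emph{Step 1: conjugation by the weight.}
Put $X_0=0$ and
\[
 Z_0=N\,W_{N+\nu}\Op_h(1+\ell)W_N^{-1},\qquad
 Z_i=W_NX_iW_N^{-1},\qquad B_a=Z_a-X_a.
\]
Then $B_i=-[X_i,W_N]W_N^{-1}$. By \eqref{eq:covariance} and the Leibniz rule,
\[
 B_a=N\Op_h(\beta_a)+O_N(h),\qquad
 [X_i,B_a]=N\Op_h(\widetilde X_i\beta_a)+O_N(h).
\]
The same formula with $N+\nu$ in place of $N$ shows that
\[
 B_i':=W_{N+\nu}X_iW_{N+\nu}^{-1}-Z_i=\nu\Op_h(\beta_i)+O_N(h).
\]
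Together with \eqref{eq:positive}, these formulas give
\begin{equation}\label{eq:bounds}
\begin{gathered}
 \|B_a-B_a^*\|\leq1,\qquad\|[B_a,B_b^*]\|\leq1,\qquad\|B_i'\|\leq C,\\
 \|[X_i,B_a]\|=\|[X_i,B_a^*]\|\leq CN,\qquad
 \sum_a\|B_av\|^2\geq cN^2\|v\|^2.
\end{gathered}
\end{equation}

Write $[X_i,X_j]=\sum_kc_{ij}^kX_k$. The $Z_i$ satisfy the same relations.
Since $L$ commutes with $X_i$, we also have $Z_0Z_i=(Z_i+B_i')Z_0$. Define
$d_0v=(Z_av)_a$, and for $u=(u_a)$ and $i<j$ define
\[
 (d_1u)_{0i}=Z_0u_i-(Z_i+B_i')u_0,\qquad
 (d_1u)_{ij}=Z_iu_j-Z_ju_i-\sum_kc_{ij}^ku_k.
\]
Then $d_1d_0=0$ on $\cS'$. We regard $d_0$ and $d_1$ as closed, densely
defined operators between sums of copies of $L^2$, with their maximal
domains.

\emph{Step 2: estimates on Schwartz functions.}
For $v\in\cS$ put $\|v\|_N^2=\sum_i\|X_iv\|^2+N^2\|v\|^2$. Since
$X_i^*=-X_i$,
\[
 2\re\jb{X_iv,B_iv}=\jb{(B_i^*-B_i)X_iv,v}-\jb{[X_i,B_i]v,v}
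 \geq-\tfrac12\|X_iv\|^2-CN\|v\|^2.
\]
Expanding $\|X_iv+B_iv\|^2$ and using \eqref{eq:bounds}, we obtain for large
$N$
\begin{equation}\label{eq:degree0}
 \|d_0v\|^2\geq\tfrac12\sum_i\|X_iv\|^2+(cN^2-CN)\|v\|^2\geq c'\|v\|_N^2,
\end{equation}
where $c'>0$ is again independent of $N$ and $h$.

For $u\in\cS^{r+1}$, expansion of the squares gives
\[
 \Bigl\|\sum_aZ_a^*u_a\Bigr\|^2+\sum_{a<b}\|Z_au_b-Z_bu_a\|^2
 =\sum_b\|d_0u_b\|^2+\sum_{a,b}\jb{[Z_a,Z_b^*]u_b,u_a}.
\]
Moreover,
\[
 [Z_a,Z_b^*]=-[X_a,X_b]+[X_a,B_b^*]+[X_b,B_a]+[B_a,B_b^*].
\]
The first term is a fixed combination of the $X_k$, and the others have
norm at most $CN$. Thus
$|\jb{[Z_a,Z_b^*]u_b,u_a}|\leq CN^{-1}\|u_b\|_N\|u_a\|_N$. Also, $(d_1u)_{ab}$
differs from $Z_au_b-Z_bu_a$ by a term of norm at most $C\|u\|$. Therefore
\[
 \|d_0^*u\|^2+2\|d_1u\|^2\geq(c'-CN^{-1})\sum_a\|u_a\|_N^2.
\]
Fix $N_0$ so large that, for $N\geq N_0$, both \eqref{eq:degree0} and
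\begin{equation}\label{eq:degree1}
 \|d_0^*u\|^2+\|d_1u\|^2\geq\|u\|^2
\end{equation}
hold on Schwartz functions.

\emph{Step 3: exactness.}
Take $\phi\in C_c^\infty(\R^{2n})$ equal to one near $0$, and put
$J_\epsilon=\Op_\epsilon(\phi)$. These operators map $L^2$ into $\cS$, are
uniformly bounded on $L^2$, and tend strongly to $1$ as $\epsilon\to0$.
Likewise $[X_i,J_\epsilon]=\Op_\epsilon(\widetilde X_i\phi)$ tends strongly
to zero. So does the commutator of $J_\epsilon$ with any bounded operator.
Hence $J_\epsilon u\to u$ in the graph norms of $d_0$, $d_1$ and $d_0^*$.
It follows that $d_0$ is injective, and that \eqref{eq:degree1} holds on
the intersection of the domains of $d_0^*$ and $d_1$. By the Hilbert space
lemma of \cite[\S1.1]{Hor65}, this estimate implies $\im d_0=\ker d_1$.

Let $T\in\cE_{N+\nu}$ and $u=(NW_{N+\nu}T,0,\dots,0)$. Since
$(Z_i+B_i')u_0=NW_{N+\nu}X_iT=0$, we have $d_1u=0$. Write $u=d_0v$. Then
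$S=W_N^{-1}v\in Q^{-N}$ satisfies $X_iS=0$ and $\Op_h(1+\ell)S=T$. Averaging
$S$ over the finite component group of $G$ proves surjectivity. If
$S\in\cE_N$ and $(L+\tau)S=0$, then $d_0W_NS=0$, so $S=0$.
\end{proof}

\subsection{Reduction to a fixed order}
\begin{lemma}\label{lem:regularity}
Let $U\in\cE$, $N\geq N_0$ and $\tau\in\R$. If $(L+\tau)U\in\cE_{N+\nu}$,
then $U\in\cE_N$.
\end{lemma}
\begin{proof}
Suppose that $U\in\cE_{M+1}$ with $M\geq N$. Then $(L+\tau')U\in\cE_{M+\nu}$
for every $\tau'$. Choose $\tau'$ so that Theorem~\ref{thm:elliptic} applies
to both $M$ and $M+1$. There is $S\in\cE_M$ with $(L+\tau')S=(L+\tau')U$,
and injectivity on $\cE_{M+1}$ gives $U=S$. The lemma follows by descending
induction on $M$.
\end{proof}

\begin{proposition}\label{prop:reduction}
Let $T\in\cE$ and $b_1,\dots,b_s\in\DD^G$. There are $a\in\C[L]$ and
$U\in\cE$ such that $T=aU$ and $b_1U,\dots,b_sU\in\cE_{N_0}$.
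\end{proposition}
\begin{proof}
Say that $U\in\cE$ has level $t\in\Z$ if
\[
 \DD_j^G\,U\subseteq\cE_{\max(N_0,\,j-t)}\qquad\text{for all }j\geq0.
\]
Every element of $\cE_N$ has level $-N$. We claim that if $(L+\tau)U$ has
level $t$, then $U$ has level $t+1$.

Suppose that $U$ has a level $t'\leq t$, and let $b\in\DD_j^G$. Since
$[L,b]\in\DD^G_{j+\nu-1}$,
\[
 (L+\tau)bU=b(L+\tau)U+[L,b]U\in\cE_{N+\nu},
 \qquad N=\max(N_0,\,j-t'-1).
\]
Lemma~\ref{lem:regularity} gives $bU\in\cE_N$. Thus $U$ has level $t'+1$,
and iteration proves the claim.

By Theorem~\ref{thm:elliptic}, for every $k$ we can write
$T=(L+\tau_1)\cdots(L+\tau_k)U$ with $U\in\cE$. By the claim, $U$ has any
prescribed level once $k$ is large.
\end{proof}

\section{A universal denominator}\label{sec:denominator}
Here we prove the first inclusion in \eqref{eq:two}. Assume that $V$ is
stable. The point is that, off a hypersurface, invariant derivatives
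control all derivatives of an invariant distribution. Put
\[
 \cM=\C[V]\,\DD^G+\sum_i\DD X_i\subseteq\DD.
\]

\begin{lemma}\label{lem:delta}
There is a nonzero $\delta\in\C[V]^G$ such that every $D\in\DD$ satisfies
$\delta^kD\in\cM$ for some $k$.
\end{lemma}
\begin{proof}
Let $x\in V_\C$ be general, with stabilizer $\mathbf H$. Its orbit is
closed, so $\mathbf H$ is reductive. By stability and generic smoothness,
the quotient map identifies $V_\C/\fg_\C x$ with a tangent space of
$V_\C\sslash\bG$. Hence $\mathbf H$ acts trivially on it, and
$V_\C=\fg_\C x+V_\C^{\mathbf H}$. Each vector in $V_\C^{\mathbf H}$ defines
an equivariant map $\bG x\to V_\C$. By reductivity, this map extends to an
invariant polynomial vector field on $V_\C$.

Consider the locus where the $X_i$ and the invariant vector fields fail to
span the tangent space. It is closed, invariant, and disjoint from $\bG x$.
Some invariant polynomial vanishes on it but not at $x$. By the
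Nullstellensatz, a power $\delta$ of this polynomial has the following
property: each $\delta\partial_l$ is a $\C[V]$-combination of the $X_i$ and
of invariant vector fields.

The space $\cM$ is stable under left multiplication by polynomials and by
invariant vector fields. It is also stable under left multiplication by the
$X_i$, since these commute with $\DD^G$. Hence
$\delta\partial_l\cM\subseteq\cM$. If $\delta^kD\in\cM$, then
\[
 \delta^{k+1}\partial_lD
 =\delta\partial_l\,\delta^kD-k(\partial_l\delta)\,\delta^kD\in\cM.
\]
The operators satisfying the assertion therefore form a left ideal
containing $1$.
\end{proof}

\begin{lemma}\label{lem:continuous}
There are a nonzero $\Delta\in\C[V]^G$ and $b_1,\dots,b_s\in\DD^G$ such
that $\Delta U\in\cC$ whenever $U\in\cE$ and $b_1U,\dots,b_sU\in\cE_{N_0}$.
\end{lemma}
\begin{proof}
Take $\Delta=\delta^M$. For large $M$, the Leibniz rule and
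Lemma~\ref{lem:delta} give $\partial^\gamma\circ\Delta\in\cM$ for all
$|\gamma|\leq N_0+n$. Choose expressions for these finitely many operators
as elements of $\cM$, and let $b_1,\dots,b_s$ be the invariant operators
that occur.

Let $U$ be as in the statement. For these $\gamma$, the distribution
$\partial^\gamma(\Delta U)$ lies in $\C[V]Q^{-N_0}$. Hence it lies in
$\jb x^eH^{-N_0}(\R^n)$ for some $e$, where $H^k$ denotes the usual Sobolev
space. Consequently $\jb x^{-e}\Delta U\in H^n(\R^n)$, and this function is
bounded and continuous.
\end{proof}

\begin{proposition}\label{prop:denominator}
For this $\Delta$, one has $\Delta\cE\subseteq\cR$.
\end{proposition}
\begin{proof}
Since $\DD^G$ is Noetherian, the two sided ideal $\DD^G\Delta\DD^G$ is
generated as a left ideal by finitely many elements $\Delta c_j$, with
$c_j\in\DD^G$. Given $T\in\cE$, apply Proposition~\ref{prop:reduction} to
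the operators $b_ic_j$, and write $T=aU$. Lemma~\ref{lem:continuous} gives
$\Delta c_jU\in\cC$ for every $j$. Write $\Delta a=\sum_ja_j\Delta c_j$ with
$a_j\in\DD^G$. Then $\Delta T=\sum_ja_j(\Delta c_jU)\in\cR$.
\end{proof}

\section{Division of invariant functions}\label{sec:functions}
We turn to the second inclusion in \eqref{eq:two}. An invariant function
sees a test function only through its integrals over orbits. We therefore
begin with a division estimate for fibre integrals, in which no group
appears.

\subsection{Fibre integrals}
Let $\pi:\R^n\to\R^m$ be a polynomial map with algebraically independent
components, and let $\Omega\subseteq\R^n$ be semialgebraic. For $f\in\cS$
put
\[
 \mu_f=\pi_*(1_\Omega f\,dx).
\]
This is a finite complex measure, and we write $\|\mu_f\|$ for its total
variation. It is absolutely continuous, since $\pi$ is a submersion outside
a null set.

\begin{proposition}\label{prop:fibre}
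For every nonzero real polynomial $p$ on $\R^m$, there is a continuous
seminorm $\sigma$ on $\cS(\R^n)$ such that, for $f,\psi\in\cS$,
\[
 \mu_\psi=p\,\mu_f\quad\Longrightarrow\quad\|\mu_f\|\leq\sigma(\psi).
\]
\end{proposition}
\begin{proof}
We make $\pi$ monomial, estimate local Mellin transforms of $\mu_f$, and
invert them.

\emph{Step 1: a toroidal model.}
Choose a nonzero real polynomial $\varrho$ which is divisible by
$p\circ\pi$ and vanishes on the boundary of $\Omega$. Apply
\cite[Theorem 1.1]{ADK} to the projection to $\PP^m$ of the closure of the
graph of $\pi$ in $\PP^n\times\PP^m$. We obtain smooth projective varieties
$\widetilde X$ and $\widetilde Y$ over $\R$, with birational morphisms to
$\PP^n$ and $\PP^m$, and a lift $\widetilde\pi:\widetilde X\to\widetilde Y$
of $\pi$. We also obtain strict normal crossings divisors
$D\subset\widetilde X$ and $E\subset\widetilde Y$ with these properties:
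\begin{enumerate}
\item $\widetilde X\setminus D$ is an open subset of $\{\varrho\ne0\}$, and
it maps into $\widetilde Y\setminus E$;
\item $\widetilde\pi$ is toroidal. In particular,
$T_{\widetilde X}(-\log D)\to\widetilde\pi^*T_{\widetilde Y}(-\log E)$ is
surjective.
\end{enumerate}
By (ii), every stratum of $D$ maps submersively over
$\widetilde Y\setminus E$. Thus no fibre over this set is contained in $D$,
and $\widetilde X\setminus D\to\widetilde Y\setminus E$ is smooth and
surjective. The function $p\circ\pi$ has no zeros or poles off $D$. Hence
$p$ has none off $E$.

We regard $\mu_f$ and $\mu_\psi$ as measures on the compact manifold
$\widetilde Y(\R)$. Near any of its points, choose coordinates
$y_1,\dots,y_m$ such that some of them define the branches of $E$ and the
others are positive. Let $O$ be a component of the complement of $E$ in a
small coordinate cube. After changes of sign, all $y_j$ are positive on
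$O$. On the cube we have $p=uy^\gamma$, with $\gamma\in\Z^m$ and $u$ smooth
and nowhere zero. Let $\theta$ be a smooth function with compact support in
the cube. By a partition of unity, it suffices to bound
$\|1_O\theta\mu_f\|$. Put
\begin{equation}\label{eq:mellin}
 M(s)=\int_Oy^s\theta\,d\mu_f=\int_Oy^{s-\gamma}\theta u^{-1}\,d\mu_\psi
 \qquad(s\in\C^m,\ \re s_j\gg0).
\end{equation}

\emph{Step 2: the local integrals.}
The function $\jb x^{2n}f$ extends by zero to a smooth function on
$\PP^n(\R)$, which depends continuously on $f\in\cS$. The rational form
$\jb x^{-2n}dx$ is regular at every real point of $\PP^n$. Near a real
point of $\widetilde X$, its pullback vanishes only along $D$.

Take coordinate cubes $(t,w)\in\R^k\times\R^{n-k}$ on $\widetilde X(\R)$ in
which $D=\{t_1\cdots t_k=0\}$. Each orthant in $t$ is either contained in
$\Omega\cap\widetilde\pi^{-1}(O)$ or disjoint from it. By a partition of
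unity, the first integral in \eqref{eq:mellin} is therefore a finite sum of
integrals
\[
 Z(\phi,s)=\int_{t>0}y^s\,t^\beta\phi(t,w)\,dt\,dw,
 \qquad y_j=v_j(t,w)\,t^{a_j}.
\]
Here $\beta,a_j\in\Z_{\geq0}^k$, and the $v_j$ are smooth and positive. The
smooth function $\phi$ has support in a fixed compact subset of the cube,
and it depends linearly and continuously on $f$. In the same way, the
second integral in \eqref{eq:mellin} is a finite sum of terms
$Z(\phi',s-\gamma)$, where $\phi'$ depends linearly and continuously on
$\psi$.

The first expression shows that $M(s)$ converges absolutely and is
holomorphic for $\re s_j>-3\epsilon$, where $\epsilon>0$ does not depend on
$f$. We use the second expression to estimate it.

Fix $R>0$. The exponent of $t_i$ in $Z(\phi,s)$ is
$e_i(s)=\beta_i+\sum_ja_{ji}s_j$. Integrate by parts $K$ times in each
$t_i$, with $K$ large in terms of $R$, and put
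$\Pi_0(s)=\prod_i\prod_{l=1}^K(e_i(s)+l)$. This is a nonzero polynomial.
The function $\Pi_0Z$ extends holomorphically to $\re s_j>-R$, and
\begin{equation}\label{eq:crude}
 |\Pi_0(s)Z(\phi,s)|\leq C(1+|s|)^{nK}\|\phi\|_{C^{nK}}
 \qquad(|\re s_j|<R).
\end{equation}
By (ii), $y_j\partial_{y_j}$ lifts to a smooth vector field $\eta_j$
tangent to $D$. Since $\eta_jy^s=s_jy^s$, integration by parts gives
\[
 s_jZ(\phi,s)=-Z\bigl(t^{-\beta}\operatorname{div}(t^\beta\phi\,\eta_j),s\bigr).
\]
Tangency ensures both that there is no boundary term and that the new
amplitude is smooth. Iterating this identity, we can replace the exponent
of $1+|s|$ in \eqref{eq:crude} by any negative number, at the cost of more
derivatives of $\phi$.

Apply this to the terms $Z(\phi',s-\gamma)$, with $R$ large. We obtain a
nonzero polynomial $\Pi$ and a continuous seminorm $\sigma$, independent of
$f$ and $\psi$, such that
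\begin{equation}\label{eq:decay}
 |\Pi(s)M(s)|\leq(1+|s|)^{-m-1}\sigma(\psi)\qquad(|\re s_j|<3\epsilon).
\end{equation}

\emph{Step 3: inversion.}
Since $M$ itself is holomorphic in this tube, Malgrange's inequality gives
\[
 |M(s)|\leq C\sup_{|s'-s|\leq\epsilon}|\Pi(s')M(s')|
 \qquad(\re s_j=-\epsilon),
\]
with $C$ depending only on $\Pi$ and $\epsilon$. This is
\cite[Lemma 7.3.3]{HorI}, applied on complex lines in a fixed direction on
which the leading form of $\Pi$ is nonzero. By \eqref{eq:decay}, the
integral of $|M|$ over $\{\re s_j=-\epsilon\}$ is at most $C\sigma(\psi)$.
Now apply Fourier inversion in the variables $\log y_j$. It shows that the
density of $1_O\theta\mu_f$ with respect to $\prod_jdy_j/y_j$ is bounded by
$C\sigma(\psi)(y_1\cdots y_m)^\epsilon$. This bound is integrable over $O$,
which proves the proposition.
\end{proof}

\subsection{Invariant functions}
\begin{proposition}\label{prop:functions}
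If $V$ is stable, then $\cR\subseteq P\cE$ for every nonzero $P\in\C[V]^G$.
\end{proposition}
\begin{proof}
If $a\in\DD^G$ has differential order $k$, the Leibniz rule gives
$aP^{k+1}=Pa'$ with $a'\in\DD^G$. It therefore suffices to divide a
function $F\in\cC$ by an arbitrary nonzero invariant $P$.

Let $\pi=(\pi_1,\dots,\pi_m)$ be a homogeneous system of parameters of
$\R[V]^G$. The element $P\bar P$ is integral over $\R[\pi]$, so it divides
a nonzero element of $\R[\pi]$ in $\R[V]^G$. We may thus assume that
$P=p\circ\pi$, with $p$ real.

We may also assume that $F$ is bounded. Indeed, given $x$, let $w$ have
minimal norm in $\overline{Gx}$. Then $F(w)=F(x)$, $\pi(w)=\pi(x)$, and
$\jb{Aw,w}=0$ for all $A\in\fg$. On the closed cone defined by the last
equations, $\pi$ vanishes only at $0$, by Lemma~\ref{lem:KN}. Homogeneity
gives $|w|\leq C(1+|\pi(x)|)$. Hence $F$ is the product of a power of
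$1+|\pi|^2$ and a bounded element of $\cC$.

By stability, the fibres of $\pi$ in $V_\C$ over a nonempty Zariski open
set are finite unions of closed orbits. In the real points of such a fibre,
every $G$-orbit is open. The number of these orbits is therefore at most
the number of connected components, which is bounded uniformly. Take a
semialgebraic section of $\pi$ on the union of these real fibres, remove
its $G$-saturation, and repeat. After finitely many steps we obtain a
partition of $V$, up to a null set, into invariant semialgebraic sets
$\Omega_l$, each meeting every fibre in at most one orbit. Thus
\[
 F=\sum_l1_{\Omega_l}\,(F_l\circ\pi)\quad\text{almost everywhere},
\]
with bounded Borel functions $F_l$ on $\R^m$.

Let $\cS_0$ be the span of the functions $\phi\circ g-\phi$, for
$\phi\in\cS$ and $g\in G$. If $\psi\in Pf+\cS_0$, then
$\pi_*(1_{\Omega_l}\psi\,dx)=p\,\pi_*(1_{\Omega_l}f\,dx)$ for every $l$.
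Proposition~\ref{prop:fibre} gives a continuous seminorm $\sigma$ with
\[
 \Bigl|\int Ff\,dx\Bigr|
 \leq\sum_l\|F_l\|_\infty\,\|\pi_*(1_{\Omega_l}f\,dx)\|\leq\sigma(\psi).
\]
Thus $\psi\mapsto\int Ff\,dx$ is a well defined continuous functional on
$P\cS+\cS_0$ which vanishes on $\cS_0$. Any Hahn--Banach extension $S$ of
it belongs to $\cE$ and satisfies $PS=F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Propositions~\ref{prop:denominator} and~\ref{prop:functions} give
$\Delta\cE\subseteq\cR\subseteq\bigcap_PP\cE\subseteq\Delta\cE$.
\end{proof}

\section{The weight inequality}\label{sec:weights}
In this section $G$ is connected and satisfies \eqref{eq:W}. Then $\bG$ is
connected and $\sum_\chi\chi=0$. We study the map
\[
 \kappa:\bG\times V_\C\longrightarrow V_\C\times V_\C,\qquad
 \kappa(g,x)=(gx,x),
\]
and the algebraic volume form $\omega=dg\wedge dx$, where $dg$ is
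invariant. The aim is to recover an invariant distribution from multiples
of $\Delta$ by invariant differentiation.

\subsection{Closed orbits and a Gaussian integral}
\begin{lemma}\label{lem:stable}
The representation $V$ is stable, and its general stabilizer is finite.
\end{lemma}
\begin{proof}
A nontrivial cocharacter $\lambda$ of the maximal torus grades $V_\C$ and
$\fg_\C$. We use subscripts for the sums of weight spaces. Suppose that
$\bG V_{\geq0}$ is dense. Then $\fg_\C x+V_{\geq0}=V_\C$ for some
$x\in V_{\geq0}$. For $j\geq1$ we have $\fg_{>-j}x\subseteq V_{>-j}$, and
hence $\dim V_{\leq-j}\leq\dim\fg_{\leq-j}$. Summation over $j$ gives
$\frac12\sum|\chi(\lambda)|\leq\frac12\sum|\alpha(\lambda)|$, contrary to
\eqref{eq:W}.

Only finitely many subspaces $V_{\geq0}$ occur. Thus, for general $x$, no
nontrivial cocharacter $\lambda$ of $\bG$ is such that
$\lim_{t\to0}\lambda(t)x$ exists. By the Hilbert--Mumford criterion
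\cite{PV}, the orbit of $x$ is closed. Its stabilizer is then reductive and
contains no nontrivial torus, so it is finite.
\end{proof}

By resolution of singularities, $\bG\times V_\C$ is a dense open subset of
a smooth variety $Z$ on which $\kappa$ extends to a projective morphism
$\bar\kappa:Z\to V_\C\times V_\C$. By Lemma~\ref{lem:stable}, $\bar\kappa$
is generically finite onto its image.

\begin{lemma}\label{lem:form}
The form $\omega$ is regular on $Z$.
\end{lemma}
\begin{proof}
A rational top form that is locally square integrable has no poles. It
therefore suffices to prove convergence of
\[
 \int_{\bG\times V_\C}e^{-|gx|^2-|x|^2}\,|\omega|^2
 =c\int_{\bG}\frac{|dg|^2}{\det(1+g^*g)}.
\]
Use the Cartan decomposition $g=ke^Hk'$, with $k,k'$ unitary and $H$
Hermitian in the Lie algebra of a maximal torus. Since $\sum\chi=0$,
\[
 \det(1+g^*g)=\prod_\chi(1+e^{2\chi(H)})\geq\exp\sum_\chi|\chi(H)|.
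\]
The Haar density is a multiple of $\prod_{\alpha\in\Phi}|\sinh\alpha(H)|$,
and this product is at most $\exp\sum|\alpha(H)|$. The function
$\sum|\chi(H)|-\sum|\alpha(H)|$ is linear on the cones of a rational fan.
By \eqref{eq:W} it is at least $c'|H|$ for some $c'>0$. The integral
converges.
\end{proof}

\subsection{Removing the denominator}
We use the following consequence of Saito's theory \cite{Saito88,Saito91}.
Let $f:Z\to Y$ be a projective morphism of smooth irreducible complex
varieties, generically finite onto its image. Then the right
$\DD_Y$-module $\mathcal H^0f_+\omega_Z$ is semisimple, and the natural map
\begin{equation}\label{eq:saito}
 f_*\omega_Z\longrightarrow\mathcal H^0f_+\omega_Z
\end{equation}
takes values in the sum of the simple submodules with support $f(Z)$.
Indeed, $f_*\omega_Z$ is the lowest step of the Hodge filtration, this
filtration respects the decomposition by strict support, and $f_*\omega_Z$
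is torsion free on $f(Z)$.

\begin{proposition}\label{prop:remove}
For every nonzero $\Delta\in\C[V]^G$, one has $\cE=\DD^G\Delta\cE$.
\end{proposition}
\begin{proof}
Put $Y=V_\C\times V_\C$, and regard $\Delta$ as a function of the second
variable. By Lemma~\ref{lem:form}, the form $\omega$ has an image $u$ under
\eqref{eq:saito}, with $f=\bar\kappa$. Every simple factor of $u\DD_Y$ has
support $\bar\kappa(Z)$, which is not contained in $\{\Delta=0\}$. The
quotient $u\DD_Y/u\Delta\DD_Y$ is supported in $\{\Delta=0\}$, so it is
zero. As $Y$ is affine, there are $a_i,b_i\in\DD$ such that
\[
 uD=0,\qquad D=1-\sum_ia_i\otimes\Delta b_i.
\]

Restrict this relation to the affine variety $\bG\times V_\C$. There it
says that $\omega\otimes D$ is exact in the de Rham complex of the transfer
module $\kappa^*\DD_Y$. Let $\zeta_l$ run over the frame formed by the
$\partial_{x_j}$ and the left invariant vector fields of $A_1,\dots,A_r$.
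These fields preserve $\omega$. Exactness thus means that
\begin{equation}\label{eq:divergence}
 \kappa^*\circ D=\sum_l\zeta_l\circ D_l,
\end{equation}
where each $D_l$ is a finite sum of operators
$\phi\cdot\kappa^*\circ(a\otimes b)$, with $\phi\in\C[\bG]$ and
$a,b\in\DD$.

Restrict \eqref{eq:divergence} to $G\times V$ and apply it to
$T\otimes\psi$, where $T\in\cE$ and $\psi\in C_c^\infty(V)$. This is
legitimate because $(g,x)\mapsto gx$ is a submersion. By invariance of $T$,
\[
 (aT)(gx)=(a^gT)(x),
\]
where $a^g$ is the conjugate of $a$ by $g$. It depends regularly on $g$ and
stays in a finite dimensional subspace of $\DD$. Hence every term lies in
the algebraic tensor product of $\C[\bG]$ with the space of compactly
supported distributions on $V$.

Apply the invariant projection $\C[\bG]\to\C$ to the first factor and
integrate over $V$ in the second. This operation kills the image of every
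$\zeta_l$. It sends $a^g$ to $a^\natural$, where
$\natural:\DD\to\DD^G$ is the equivariant projection. We obtain
\[
 \jb{T,\psi}=\sum_i\jb{a_i^\natural T,\Delta b_i\psi},
 \qquad\text{that is,}\qquad T=\sum_ib_i^t\,\Delta\,a_i^\natural T,
\]
where $b_i^t$ is the formal transpose. The distributions $T$ and
$\Delta a_i^\natural T$ are invariant. So the identity persists when all
the $b_i^t$ are conjugated by one element of $G$, and hence when they are
replaced by $(b_i^t)^\natural$. Thus $T\in\DD^G\Delta\cE$.
\end{proof}

\section{Orthogonal groups}\label{sec:orthogonal}
Let $G=\Or(p,q)$ and $V=(\R^{p+q})^k$. This representation is stable by
\cite{Luna}, but it violates \eqref{eq:W} when $k$ is small. We show
directly that $\cR$ is closed and dense in $\cE$.

The metaplectic group $\Mp_{2k}(\R)$ acts on $\cS(V)$ by the oscillator
representation, and by duality on $\cS'(V)$. The action commutes with $G$,
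and the Lie algebra acts by elements of $\DD_2^G$. Let $\Theta$ be the
quotient of $\cS(V)$ by the closed span of the functions $\phi\circ g-\phi$.
Its dual is $\cE$. We use three known results.
\begin{enumerate}
\item The representation $\Theta$ of $\Mp_{2k}(\R)$ is admissible and
finitely generated \cite{Howe}. It is therefore a Casselman--Wallach
representation.
\item A continuous morphism of Casselman--Wallach representations has
closed range \cite{Casselman}, \cite[Chapter 11]{Wallach}.
\item The $\Mp_{2k}(\R)$-translates of the Dirac measure at $0$ span a
weakly dense subspace of $\cE$ \cite{KR}.
\end{enumerate}

\begin{proposition}\label{prop:orthogonal}
For this pair, $\cE=\cR$.
\end{proposition}
\begin{proof}
Take $\Delta$ as in Theorem~\ref{thm:stable}, and put
$J=\DD_{\deg\Delta}\cap\DD^G\Delta\DD^G$. Since $\Delta\in J$ and
$\cR=\Delta\cE$ is a $\DD^G$-module, we have $J\cE=\cR$. The finite
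dimensional space $J$ is stable under commutators with $\DD_2^G$. Hence it
is stable under conjugation by $\Mp_{2k}(\R)$. The action map
$J\otimes\cE\to\cE$ is thus the transpose of a continuous morphism
$\Theta\to J^*\otimes\Theta$. By (i) and (ii), this morphism has closed
range. The closed range theorem for Fr\'echet spaces shows that $\cR$ is
weakly closed.

An element of the open Siegel cell carries the Dirac measure to a multiple
of $\exp(\sqrt{-1}\,\tr(b\,\Gamma(x)))$, where $\Gamma(x)$ is the Gram
matrix and $b$ is real and symmetric. These functions belong to $\cC$. The
open cell is dense, so (iii) shows that $\cR$ is weakly dense in $\cE$.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (i), suppose first that $G$ is connected. By
Lemma~\ref{lem:stable}, Theorem~\ref{thm:stable} applies. With its
polynomial $\Delta$, Proposition~\ref{prop:remove} gives
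\[
 \cE=\DD^G\Delta\cE=\DD^G\cR=\cR.
\]
Hence the division property holds. For general $G$, divide within the
distributions invariant under the identity component, and average the
quotient over the finite component group. Case (ii) follows from
Proposition~\ref{prop:orthogonal} and Theorem~\ref{thm:stable}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Stability depends only on the identity component of $\bG$. So $V$ is stable
in both cases, and (i) follows from Theorems~\ref{thm:main}
and~\ref{thm:stable}.

For (ii), choose representatives $g$ of the components of $G$. The finitely
many distributions $X_iT$ and $gT-T$ have finite order and are supported in
$\{P=0\}$. Some power $P^k$ annihilates all of them. Thus $P^kT\in\cE$, and
$P^kT=P^kS$ for some $S\in\cE$. This $S$ agrees with $T$ where $P\ne0$.

Finally, let $\fg$ be simple and let $V$ be nontrivial. The trace form of
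$V_\C$ is $\iota$ times the Killing form, for a positive rational number
$\iota$. This remains true when $\fg_\C$ has two simple ideals, because
complex conjugation exchanges them. For every cocharacter $\lambda$,
\[
 \Bigl(\sum_\chi|\chi(\lambda)|\Bigr)^2\geq\sum_\chi\chi(\lambda)^2
 =\iota\sum_\alpha\alpha(\lambda)^2
 \geq\frac{\iota}{|\Phi|}\Bigl(\sum_\alpha|\alpha(\lambda)|\Bigr)^2.
\]
Hence \eqref{eq:W} holds when $\iota>|\Phi|$. The opposite inequality bounds
the number and the size of the nonzero weights. Up to trivial summands, it
leaves finitely many representations.
\end{proof}

In the case of equality in \eqref{eq:W}, both outcomes occur. For the
adjoint representation of a connected semisimple group, the algebra
$\DD^G/(\sum_i\DD X_i)^G$ is the simple algebra of Weyl group invariant
differential operators on a Cartan subalgebra \cite{LS}. Hence
$1\in\DD^G\Delta\DD^G+\sum_i\DD X_i$, and Theorem~\ref{thm:stable} recovers
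the tempered case of the theorem of Bouaziz and Kamoun. The next example
shows the other outcome.

\begin{proposition}\label{prop:example}
Let $G=\SL_2(\R)$ act on $V=M_2(\R)$ by left multiplication. This
representation is stable, and the two sides of \eqref{eq:W} are equal. The
division property fails for $P=\det$.
\end{proposition}
\begin{proof}
The nonzero level sets of $\det$ are closed orbits. For
$\lambda(t)=\operatorname{diag}(t,t^{-1})$, both sides of \eqref{eq:W} equal
$4$. Write $x=(v,w)$ in columns, and consider
\[
 T(\phi)=\int_{\R^2}\phi(v,0)\,dv,\qquad R=v\cdot\partial_w.
\]
Then $T\in\cE$, $RT\ne0$, and $R(\det)=0$.

The field $R$ is $x\mapsto xe$, where $e$ is the elementary matrix
$E_{12}$. If $x^\#$ denotes the adjugate of $x$, then
$\det(x)\,xe=(xex^\#)x$ and $\tr(xex^\#)=0$. Thus $\det\cdot R$ is a
combination of the $X_i$ with polynomial coefficients. An identity
$T=\det\cdot S$ with $S\in\cE$ would give $RT=\det\cdot RS=0$, a
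contradiction.
\end{proof}

\end{document}
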